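\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{statements}
  {\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Symm}{\mathcal{S}}
\newcommand{\Weyl}{\mathcal{W}}

\title{The Nuclear Weyl Algebra via the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Waldmann showed that the star product of a continuous bilinear
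    form on a graded locally convex space $V$ is continuous for the
    $R$-topologies on the symmetric algebra with $R \ge \frac12$, and
    that the resulting Weyl algebra is nuclear iff $V$ is nuclear. We
    give a short proof in the same generality. If two monomials are
    weighted by their total degree, a one-line induction bounds the
    $k$-th order of their star product by a binomial coefficient, and
    the binomial theorem sums the series for all $R \ge \frac12$ and
    all values of the deformation parameter at once. Nuclearity and
    absolute bases both follow by multiplying out an expansion of the
    vectors of $V$. We also show that strong nuclearity passes to the
    Weyl algebra without a projective limit in $R$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

The canonical commutation relations are realized in deformation
quantization \cite{bayen} by a star product
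$a \star b = \mu \circ \mathrm{e}^{zP_\Lambda}(a \otimes b)$ on the
symmetric algebra of a vector space $V$. Here $\mu$ is the undeformed
product, and $P_\Lambda$ contracts a factor of $a$ with a factor of
$b$ by means of a bilinear form $\Lambda$. On polynomials the series
terminates. To go beyond polynomials one needs a topology for which
$\star$ is continuous.

For any $\mathbb{Z}_2$-graded locally convex space $V$ and continuous
$\Lambda$, such topologies were constructed by Waldmann
\cite{waldmann}: the projective tensor seminorms in degree $n$ are
weighted by $n!^R$. His first main result says that for
$R \ge \frac12$ one obtains a locally convex algebra $\Weyl_R(V)$, on
whose completion the star product converges absolutely
\cite[Thm.~3.17, Prop.~3.21, Prop.~3.22]{waldmann}. His second says
that $\Weyl_R(V)$ is nuclear iff $V$ is, with a variant for strong
nuclearity \cite[Thm.~4.10, Thm.~4.11]{waldmann}. We prove both, in
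Theorem~\ref{theorem:Weyl} and Theorem~\ref{theorem:Nuclear}, without
using any result of \cite{waldmann}.

The original proof of continuity \cite[Lem.~3.8, Lem.~3.10]{waldmann}
lifts $P_\Lambda$ to the tensor algebra and estimates its powers. It
then bounds a triple series of quotients of factorials by a product of
three series, with three cases depending on $R$ and $|z|$. Recent work
such as \cite{heins2026} still refers to this argument. The other
proofs we know treat special situations. In finite dimensions the
completion consists of entire functions of finite order \cite{omori},
and one can argue with Cauchy estimates \cite{soloviev, heins2025}.
Sch\"otz and Waldmann \cite{schoetz} consider ungraded spaces with
Hilbert seminorms, Hilbert tensor products, and $R = \frac12$. They
bound $P_\Lambda^k$ by $k!$ with respect to enlarged seminorms and
then sum over $k$.

Our proof follows a single contraction and weights a pair of monomials
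of degrees $n$ and $m$ by $(n+m)!^R$. A contraction produces $nm$
terms and lowers the total degree by two. For $R \ge \frac12$ the
resulting drop in weight absorbs the factor $m$. Only the factor $n$
is left, just as when one differentiates $t^n$. So
$\mathrm{e}^{zP_\Lambda}$ costs no more than the translation
$t^n \mapsto (t + |z|)^n$ at $t = 1$, namely $(1+|z|)^n$. The whole
estimate is the line \eqref{eq:Step}. There are no cases in $R$ or
$z$, no seminorms on $\Sym^\bullet(V) \otimes \Sym^\bullet(V)$, and no
auxiliary series whose convergence has to be checked.

Several ingredients are not ours. Testing estimates on factorizing
tensors is standard and is used in \cite{waldmann}. That a contraction
costs only one power of the degree for $R = \frac12$ is a form of the
number operator estimate on Fock space \cite[Sect.~X.7]{reedsimon},
and an estimate of this kind also underlies \cite{schoetz}. The total
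degree is implicit in the doubling of variables in \cite{soloviev}.
For nuclearity we keep Waldmann's idea of taking tensor powers of a
nuclear representation. The simplification there is that we do this in
$V$ itself. This removes the identification of quotients, kernels, and
local Banach spaces of the tensor algebra in
\cite[Lem.~4.5--Lem.~4.8]{waldmann}, and it gives the absolute bases
by the same lemma.

Section~\ref{sec:Preliminaries} recalls the star product, and
Section~\ref{sec:Continuity} proves its continuity.
Section~\ref{sec:BasesNuclearity} proves the nuclearity theorem and
ends with two supplements, on bases and on strong nuclearity, which
the main theorems do not need.

\section{Algebraic Preliminaries}
\label{sec:Preliminaries}

Let $V = V_{\mathbf 0} \oplus V_{\mathbf 1}$ be a
$\mathbb{Z}_2$-graded vector space over $\K = \mathbb{R}$ or
$\mathbb{C}$. On the tensor algebra
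$\Ten^\bullet(V) = \bigoplus_{n \ge 0} V^{\otimes n}$, let $\Symm$ be
the projection which averages over all permutations of the factors,
with Koszul signs. Its image is the symmetric algebra
$\Sym^\bullet(V) = \bigoplus_{n \ge 0} \Sym^n(V)$, with the product
$ab = \mu(a \otimes b) = \Symm(a \otimes b)$. A \emph{monomial} of
degree $n$ is a product $v_1 \cdots v_n$ of homogeneous vectors, the
empty product being $1$.

Let $\Lambda\colon V \times V \longrightarrow \K$ be an even bilinear
form. For monomials $x = v_1 \cdots v_n$ and $y = w_1 \cdots w_m$ one
sets
\begin{equation}
    \label{eq:P}
    P_\Lambda(x \otimes y)
    =
    \sum_{i=1}^n \sum_{j=1}^m
    \pm \Lambda(v_i, w_j) \, x^{(i)} \otimes y^{(j)}.
\end{equation}
Here $x^{(i)}$ and $y^{(j)}$ arise by omitting $v_i$ and $w_j$, and
the sign is the Koszul sign for moving $v_i$ to the right end of $x$
and $w_j$ to the left end of $y$. The right hand side is graded
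symmetric in the $v_i$ and in the $w_j$, so it defines an endomorphism
of $\Sym^\bullet(V) \otimes \Sym^\bullet(V)$. For $z \in \K$ the star
product is
\begin{equation}
    \label{eq:Star}
    a \star_{z\Lambda} b = \sum_{k=0}^\infty z^k C_k(a, b)
    \quad \textrm{with} \quad
    C_k(a, b) = \frac{1}{k!} \, \mu \circ P_\Lambda^k (a \otimes b),
\end{equation}
a finite sum for $a, b \in \Sym^\bullet(V)$. The next lemma is the
classical Wick theorem, see e.g.\ \cite{brouder}.

\begin{lemma}
    \label{lemma:Associative}
    The product $\star_{z\Lambda}$ is associative with unit $1$.
\end{lemma}
\begin{proof}
    To contract two factors $u_i$, $u_j$ of a monomial, $i < j$, means
    to make them adjacent, with the Koszul sign, and to replace them
    by $z\Lambda(u_i, u_j)$. Only pairs of even total parity
    contribute, so contractions of disjoint pairs commute. Since
    $P_\Lambda^k$ produces each set of $k$ disjoint pairs $k!$ times,
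    $x \star_{z\Lambda} y$ is the sum over all ways to contract
    disjoint pairs joining $x$ with $y$. Hence both bracketings of
    three monomials give the sum over all ways to contract disjoint
    pairs joining different monomials. The claim on the unit is clear.
\end{proof}

\section{Continuity of the Star Product}
\label{sec:Continuity}

From now on $V$ is a Hausdorff locally convex space, and the
projections $v \mapsto v_{\mathbf 0}$ and $v \mapsto v_{\mathbf 1}$
are continuous.

\subsection{The Topology and Monomials}

For a seminorm $p$ on $V$ let $p^n$ be the projective seminorm on
$V^{\otimes n}$. Thus $p^n(t)$ is the infimum of
$\sum_i p(v_{i1}) \cdots p(v_{in})$ over all finite decompositions
$t = \sum_i v_{i1} \otimes \cdots \otimes v_{in}$, and $p^0$ is the
absolute value. For $R \in \mathbb{R}$ and $t = \sum_n t_n$ with
$t_n \in V^{\otimes n}$ put
\begin{equation}
    p_R(t) = \sum_{n=0}^\infty n!^R \, p^n(t_n).
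\end{equation}
This seminorm increases with $p$ and with $R$, and it restricts to $p$
on $V$.

\begin{definition}[Weyl algebra \cite{waldmann}]
    The space $\Ten^\bullet_R(V)$ is the tensor algebra with the
    seminorms $p_R$, where $p$ runs through the continuous seminorms
    on $V$. The space $\Ten^\bullet_{R^-}(V)$ is defined by all
    $p_\rho$ with $\rho < R$. The subspace $\Sym^\bullet(V)$, with the
    product $\star_{z\Lambda}$, is denoted by $\Weyl_R(V)$ and
    $\Weyl_{R^-}(V)$, respectively.
\end{definition}

These spaces are Hausdorff, because products of continuous functionals
separate tensors. We call $p$ \emph{adapted} if
$p(v) = p(v_{\mathbf 0}) + p(v_{\mathbf 1})$ for all $v \in V$. Any
continuous seminorm $p$ is dominated by a continuous adapted one,
namely $v \mapsto p(v_{\mathbf 0}) + p(v_{\mathbf 1})$. So the adapted
seminorms suffice to define the topologies. A \emph{$p$-monomial} is a
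monomial $v_1 \cdots v_n$ with $p(v_i) \le 1$ for all $i$.

\begin{lemma}
    \label{lemma:Monomials}
    Let $p$ be adapted.
    \begin{statements}
    \item One has $p^n \circ \Symm \le p^n$. In particular,
        $p^n(x) \le 1$ for all $p$-monomials $x$ of degree $n$.
    \item If a seminorm $s$ on $\Sym^n(V)$ is at most $M$ on all
        $p$-monomials of degree $n$, then $s \le M p^n$.
    \end{statements}
\end{lemma}
\begin{proof}
    Let $s$ be as in \textit{ii.)}. Then
    $s(v_1 \cdots v_n) \le M p(v_1) \cdots p(v_n)$. For homogeneous
    $v_i$ this follows on dividing $v_i$ by $p(v_i) + \epsilon$ and
    letting $\epsilon \to 0$. For arbitrary $v_i$, split them into
    even and odd parts and use that $p$ is adapted. The infimum over
    the decompositions of $t$ gives $s(\Symm t) \le M p^n(t)$, which
    proves \textit{ii.)}. A $p$-monomial is an average of factorizing
    tensors with $p^n \le 1$. So we may take $s = p^n$ and $M = 1$,
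    which proves \textit{i.)}.
\end{proof}

\subsection{The Binomial Estimate}

Let $\Lambda$ be continuous. Then all sufficiently large continuous
seminorms $p$ satisfy
\begin{equation}
    \label{eq:Lambda}
    |\Lambda(v, w)| \le p(v) p(w)
    \quad \textrm{for all } v, w \in V.
\end{equation}

\begin{lemma}
    \label{lemma:Binomial}
    Let $R \ge \frac12$ and let $p$ be adapted with
    \eqref{eq:Lambda}. For $p$-monomials $x$ and $y$ of degrees $n$
    and $m$, and for all $k \ge 0$, one has
    \begin{equation}
        p_R\big(C_k(x, y)\big) \le \binom{n}{k} (n+m)!^R .
    \end{equation}
\end{lemma}
\begin{proof}
    We use induction on $k$. For $k = 0$ note that $xy$ is a
    $p$-monomial of degree $n + m$. Let $k \ge 1$. We may assume
    $n, m \ge 1$, as $C_k(x, y) = 0$ otherwise. By \eqref{eq:P},
    $k \, C_k(x, y)$ is a sum of $nm$ terms
    $C_{k-1}(x^{(i)}, y^{(j)})$ with coefficients of modulus at most
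    $1$. Hence
    \begin{equation}
        \label{eq:Step}
        p_R\big(C_k(x, y)\big)
        \le
        \frac{nm}{k} \binom{n-1}{k-1} (n+m-2)!^R
        =
        \binom{n}{k} \, m \, (n+m-2)!^R
        \le
        \binom{n}{k} (n+m)!^R,
    \end{equation}
    where the last step uses $m^2 \le (n+m-1)(n+m)$ and
    $R \ge \frac12$.
\end{proof}

\subsection{The Weyl Algebra}

\begin{theorem}
    \label{theorem:Weyl}
    Let $\Lambda$ be even and continuous, $z \in \K$, and
    $R \ge \frac12$.
    \begin{statements}
    \item The Weyl algebra $\Weyl_R(V)$ is a locally convex algebra.
        More precisely, for every adapted $p$ with \eqref{eq:Lambda}
        and all $a, b \in \Sym^\bullet(V)$ one has
        \begin{equation}
            \label{eq:Main}
            \sum_{k=0}^\infty |z|^k \, p_R\big(C_k(a, b)\big)
            \le
            \big(2^R (1 + |z|) \, p\big)_R(a) \;
            \big(2^R p\big)_R(b).
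        \end{equation}
    \item The $C_k$ and $\star_{z\Lambda}$ extend continuously to the
        completion, where \eqref{eq:Star} remains valid and converges
        absolutely. In particular, $z \mapsto a \star_{z\Lambda} b$ is
        entire, or real-analytic with infinite radius of convergence
        if $\K = \mathbb{R}$.
    \item The Weyl algebra is first countable iff $V$ is.
    \end{statements}
    For $R > \frac12$ the same holds for $\Weyl_{R^-}(V)$, with
    \eqref{eq:Main} for all $\rho \in [\frac12, R)$ in place of $R$.
\end{theorem}
\begin{proof}
    For $p$-monomials $a$ and $b$ of degrees $n$ and $m$,
    Lemma~\ref{lemma:Binomial} and the binomial theorem bound the left
    hand side of \eqref{eq:Main} by
    \[
    (1 + |z|)^n (n+m)!^R
    \le
    \big(2^R (1 + |z|)\big)^n n!^R \cdot \big(2^R\big)^m m!^R ,
    \]
    since $\binom{n+m}{n} \le 2^{n+m}$. That left hand side is a
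    seminorm in each argument. Applying Lemma~\ref{lemma:Monomials},
    \textit{ii.)}, in $a$ and then in $b$ gives \eqref{eq:Main} on
    $\Sym^n(V) \times \Sym^m(V)$. Summing over $n$ and $m$ gives it in
    general. With Lemma~\ref{lemma:Associative} this proves
    \textit{i.)}.

    By \eqref{eq:Main} with $z = 1$, each $C_k$ is continuous and
    extends to the completion. The estimate \eqref{eq:Main} extends as
    well, first for finite partial sums by density and then for the
    series. So \eqref{eq:Star} converges absolutely on the completion
    for every $z$. Its sum is a continuous bilinear extension of
    $\star_{z\Lambda}$, and thus the unique one. This proves
    \textit{ii.)}. Both arguments apply to $\Weyl_{R^-}(V)$, whose
    topology is defined by the $p_\rho$ with $\frac12 \le \rho < R$.

    Finally, let $p^{(1)} \le p^{(2)} \le \cdots$ be a cofinal
    sequence of continuous seminorms on $V$. Then the $p^{(j)}_R$
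    define the topology of $\Weyl_R(V)$, and the $p^{(j)}_{R - 1/j}$
    define that of $\Weyl_{R^-}(V)$. Conversely, $V$ is a topological
    subspace of both.
\end{proof}

\begin{remark}
    If $V$ is purely even, every seminorm is adapted. In the graded
    case an estimate like \eqref{eq:Main} cannot hold for all
    seminorms, even for $\Lambda = 0$. Let $V$ be spanned by an even
    vector $e$ and an odd vector $\theta$, and let
    $p(\alpha e + \beta \theta) = |\alpha + \beta|$. Then
    $v = e - \theta$ satisfies $p(v) = 0$ but $p^2(vv) = 1$. The
    estimates in \cite{waldmann} should therefore also be read for
    adapted seminorms, which does not affect the theorems there.
\end{remark}

\section{Bases and Nuclearity}
\label{sec:BasesNuclearity}

This section concerns only the underlying locally convex spaces, and
$R \in \mathbb{R}$ is arbitrary.

\subsection{Expansions}

Let $p$ be a seminorm on a vector space $E$. A \emph{$p$-expansion} is
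a family $(\varphi_i, e_i)_{i \in J}$ of linear functionals and
vectors such that, for all $v \in E$,
\begin{equation}
    \sum\nolimits_i |\varphi_i(v)| \, p(e_i) < \infty
    \quad \textrm{and} \quad
    v = \sum\nolimits_i \varphi_i(v) e_i
    \textrm{ with respect to } p.
\end{equation}
By absolute convergence, the terms may be reordered and grouped.

Given such a family for $V$ and a word $I = (i_1, \ldots, i_n)$ in
$J$, possibly empty, put
$e_I = e_{i_1} \otimes \cdots \otimes e_{i_n}$. Let $\varphi_I$ be the
functional on $\Ten^\bullet(V)$ which maps
$v_1 \otimes \cdots \otimes v_n$ to
$\varphi_{i_1}(v_1) \cdots \varphi_{i_n}(v_n)$ and vanishes in all
other degrees.

\begin{lemma}
    \label{lemma:Expansion}
    If $(\varphi_i, e_i)$ is a $p$-expansion for $V$, then
    $(\varphi_I, e_I)$ is a $p_R$-expansion for $\Ten^\bullet(V)$.
\end{lemma}
\begin{proof}
    By linearity it suffices to expand
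    $t = v_1 \otimes \cdots \otimes v_n$. Multiplying out gives
    \begin{equation}
        \label{eq:MultiplyOut}
        \sum\nolimits_I |\varphi_I(t)| \, p_R(e_I)
        \le
        n!^R \prod_{j=1}^n \sum\nolimits_i |\varphi_i(v_j)| \, p(e_i)
        < \infty.
    \end{equation}
    The sum of the $\varphi_I(t) e_I$ over the words with letters in a
    finite set $F \subseteq J$ is the tensor product of the partial
    sums $\sum_{i \in F} \varphi_i(v_j) e_i$. It converges to $t$,
    since the $n$-fold tensor product is continuous with respect to
    $p$ and $p^n$.
\end{proof}

\subsection{Nuclearity}

A locally convex space $E$ is \emph{nuclear} if every continuous
seminorm $p$ admits a countable $p$-expansion, a continuous seminorm
$q$, and numbers $\lambda_i \ge 0$ with
\begin{equation}
    \label{eq:Nuclear}
    |\varphi_i(v)| \, p(e_i) \le \lambda_i \, q(v)
    \textrm{ for all } v \in E
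    \quad \textrm{and} \quad
    \sum\nolimits_i \lambda_i < \infty.
\end{equation}
It is \emph{strongly nuclear} if one can even achieve
$\sum_i \lambda_i^\alpha < \infty$ for all $\alpha > 0$. These are the
usual definitions \cite[Chap.~21]{jarchow}, also used in
\cite{waldmann}, except that there the $e_i$ may lie in the Banach
completion of $E / \ker p$. This makes no difference. By density, such
an $e_i$ is the sum of a series of vectors $e_{ij} \in E$, $j \ge 0$,
with $p(e_{ij}) \le 2^{1-j} \|e_i\|$, and passing to the numbers
$2^{1-j} \lambda_i$ preserves both summability conditions.

It is enough to check \eqref{eq:Nuclear} for a directed defining
system of seminorms. Moreover, both properties pass to the range of a
continuous projection $\pi$: apply $\pi$ to a
$(p \circ \pi)$-expansion.

\begin{theorem}
    \label{theorem:Nuclear}
    Let $R \in \mathbb{R}$.
    \begin{statements}
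    \item If one of $V$, $\Ten^\bullet_R(V)$, $\Weyl_R(V)$,
        $\Ten^\bullet_{R^-}(V)$, $\Weyl_{R^-}(V)$ is nuclear, then all
        of them are.
    \item If one of $V$, $\Ten^\bullet_{R^-}(V)$, $\Weyl_{R^-}(V)$ is
        strongly nuclear, then all of them are.
    \end{statements}
\end{theorem}
\begin{proof}
    The map $\Symm$ is continuous by Lemma~\ref{lemma:Monomials}, and
    so is the projection onto degree one. Hence we only have to pass
    from $V$ to the tensor algebras. Take a $p$-expansion for $V$ with
    \eqref{eq:Nuclear}. Replacing $q$ by $cq$ and $\lambda_i$ by
    $\lambda_i / c$, we arrange $\sum_i \lambda_i \le \frac12$. For a
    word $I$ of length $n$ put
    $\lambda_I = \lambda_{i_1} \cdots \lambda_{i_n}$. Then for all
    $\rho, \sigma \in \mathbb{R}$
    \begin{equation}
        \label{eq:Words}
        |\varphi_I(t)| \, p_\rho(e_I)
        \le
        n!^\rho \lambda_I \, q^n(t_n)
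        \le
        n!^{\rho - \sigma} \lambda_I \, q_\sigma(t),
    \end{equation}
    where the first inequality is clear on factorizing tensors and
    follows in general by taking the infimum. In view of
    Lemma~\ref{lemma:Expansion} it remains to sum the coefficients.
    For \textit{i.)} take $\sigma = \rho$ and note that
    $\sum_I \lambda_I = \sum_n (\sum_i \lambda_i)^n \le 2$. For
    \textit{ii.)} take $\rho < \sigma < R$ and note that
    $\sum_n n!^{-\alpha(\sigma - \rho)} (\sum_i \lambda_i^\alpha)^n$
    is finite for every $\alpha > 0$.
\end{proof}

\subsection{Absolute Schauder Bases and Strong Nuclearity of
  \texorpdfstring{$\Weyl_R(V)$}{the Weyl Algebra}}

Let $p$ be adapted and consider a $p$-expansion with homogeneous
$e_i$. For a finitely supported multiindex $\nu$ we write $I \in \nu$
if the word $I$ contains each letter $i$ exactly $\nu_i$ times. Let
$N_\nu$ be the number of these words. They all give the same monomial
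up to sign, $\Symm e_I = \epsilon_I e^\nu$. We discard those $\nu$
with $e^\nu = 0$ and set
$\psi_\nu = \sum_{I \in \nu} \epsilon_I \varphi_I$. Applying $\Symm$
to the expansion in Lemma~\ref{lemma:Expansion} and grouping terms
shows that $(\psi_\nu, e^\nu)$ is a $p_R$-expansion for
$\Sym^\bullet(V)$, with
\begin{equation}
    \label{eq:Grouped}
    |\psi_\nu(a)| \, p_R(e^\nu)
    \le
    \sum\nolimits_{I \in \nu} |\varphi_I(a)| \, p_R(e_I).
\end{equation}

An \emph{absolute Schauder basis} is a biorthogonal system
$(\varphi_i, e_i)$ with continuous $\varphi_i$ which, for every
continuous $p$, is a $p$-expansion with
$\sum_i |\varphi_i(v)| \, p(e_i) \le q(v)$ for some continuous
seminorm $q$. We recover \cite[Prop.~4.4]{waldmann}:

\begin{proposition}
    If $(\varphi_i, e_i)$ is an absolute Schauder basis of $V$ with
    homogeneous $e_i$, then $(\psi_\nu, e^\nu)$ is an absolute
    Schauder basis of $\Weyl_R(V)$ and of $\Weyl_{R^-}(V)$.
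\end{proposition}
\begin{proof}
    The $\psi_\nu$ are continuous. They are biorthogonal to the
    $e^\nu$ because
    $e^\nu = N_\nu^{-1} \sum_{I \in \nu} \epsilon_I e_I$. The left
    hand side of \eqref{eq:MultiplyOut} is a seminorm in $t$, so
    taking the infimum bounds it by $q_R(t)$ for all $t$. Now
    \eqref{eq:Grouped} gives
    $\sum_\nu |\psi_\nu(a)| \, p_R(e^\nu) \le q_R(a)$, for every $R$.
\end{proof}

In \cite{waldmann} strong nuclearity is obtained only for
$\Weyl_{R^-}(V)$. Summing over multiindices instead of words makes the
projective limit unnecessary. The product formula we use for this is a
familiar device for holomorphic functions on nuclear spaces, see e.g.\
\cite{bolanddineen}, and strong nuclearity in that setting is studied
in \cite{colombeaumeise}.

\begin{proposition}
    The Weyl algebra $\Weyl_R(V)$ is strongly nuclear iff $V$ is.
\end{proposition}
\begin{proof}
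    One direction follows by projecting onto $V$. For the other, let
    $p$ be adapted and take a $p$-expansion with \eqref{eq:Nuclear}
    and $\sum_i \lambda_i^\alpha < \infty$ for all $\alpha > 0$. Split
    each $e_i$ into its even and odd part, and rescale $q$ so that
    $\sum_i \sqrt{\lambda_i} < 1$. Write
    $\lambda^\nu = \prod_i \lambda_i^{\nu_i}$. The multinomial theorem
    gives $N_\nu \lambda^{\nu/2} \le 1$. So \eqref{eq:Words} and
    \eqref{eq:Grouped} yield
    \[
    |\psi_\nu(a)| \, p_R(e^\nu)
    \le N_\nu \lambda^\nu q_R(a)
    \le \lambda^{\nu/2} q_R(a).
    \]
    Finally,
    $\sum_\nu \lambda^{\alpha\nu/2}
    \le \prod_i (1 - \lambda_i^{\alpha/2})^{-1} < \infty$
    for all $\alpha > 0$.
\end{proof}

\end{document}
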